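\documentclass{article}

\usepackage{amsmath, amssymb, enumerate, amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Ef}[1]{\ensuremath{\mathrm{Ef}(#1)}}
\newcommand{\Proj}[1]{\ensuremath{\mathrm{Proj}(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{convention}{Convention}

\title{Projection-coextensive objects and Huntington's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hoefnagel's characterization of the strict refinement property, which asserts the equivalence of six conditions on an object with global support in a complete pre-exact category. The proof rests on the identity $p=(p\vee a)\wedge(p\vee a')$, which provides the map $a\vee-$ with a left adjoint. This map therefore preserves meets. For binary meets, this yields projection-coextensivity and the Boolean lattice of projections; for arbitrary meets, it yields strict refinement. Along the way we obtain Hoefnagel's characterization of projection-coextensive objects in any category with finite products. Completeness and pre-exactness are each needed for only one of the six conditions.
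\end{abstract}

\section{Introduction}

A structure has the \emph{strict refinement property} when any two of its direct decompositions are the rows and the columns of a single finer decomposition. Chang, J\'onsson and Tarski \cite{CJT64} showed that an algebra has this property exactly when its factor congruences form a Boolean sublattice of its congruence lattice. In \cite{Hoe20}, Hoefnagel connected the property with extensivity \cite{CLW93} and with the Boolean categories of Manes \cite{Manes92}, by means of \emph{projection-coextensive} objects. His results are collected in Theorem~4.2 of \cite{Hoe20}: for an object with global support in a complete pre-exact category, strict refinement, finite strict refinement, projection-coextensivity and three conditions on factor relations are all equivalent. Our purpose is to give a simpler proof of this theorem (Theorem~\ref{thm-main} below). The three theorems on which it is built, namely Theorems~2.1, 3.1 and 4.1 of \cite{Hoe20}, are recovered in their full generality, and no result of that paper is assumed.

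Much of the work in \cite{Hoe20} goes into the Boolean lattice of projections. It is shown there that projection-coextensivity passes to factors, that complements are unique and that complementation reverses order, after which distributivity is drawn from a theorem on uniquely complemented lattices. The converse is a case analysis which ends by excluding a pentagon. Separate arguments then produce infinite refinements and the permutability of factor relations. The closest later work is that of Hoefnagel and Theart \cite[Sections 2.2 and 2.3]{HT25}. They derive the equivalence of binary refinement with coextensivity of projections from a theory of coextensive morphisms, assuming that projections are regular epimorphisms, and they adapt the argument of \cite{Hoe20} for infinite refinements.

The steps just listed are replaced here by one adjunction between posets (Proposition~\ref{prop-adjoint}) and one computation of a kernel (Proposition~\ref{prop-kernel}). The point is that strict refinement is an instance of the infinite distributive law, so that it has the same proof as the distributivity of the lattice of projections. The order theory involved is classical: the identity in the abstract is Huntington's axiom for Boolean algebras \cite{Hun33}, and we use it through the dual of an axiom of Frink \cite{Fri41}. Beyond this, which is proved below, we need only the standard facts on regular categories listed in Section~\ref{sec-regular}.

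\subsection{Projections and refinements}

\begin{convention}
All categories have finite products. A morphism $a:X\to A$ is a \emph{projection} of $X$ if it is part of a product diagram $A\xleftarrow{a}X\xrightarrow{a'}A'$, and $a'$ is then a \emph{complement} of $a$. We call an index set \emph{admissible} if it is finite, or if the category has all small products.
\end{convention}

\noindent
Isomorphisms and terminal morphisms are projections. By regrouping factors, so are composites of projections and, over an admissible index set, products of projections and the legs of a product diagram. We will refer throughout to commutative diagrams
\begin{equation}\label{eq-D}
\vcenter{\xymatrix{
A \ar[d]_{u} & X \ar[l]_{a} \ar[r]^{a'} \ar[d]^{p} & A' \ar[d]^{u'} \\
C & B \ar[l]^{v} \ar[r]_{v'} & C'
}}
\end{equation}
whose top row is a product diagram.

\begin{definition}[\cite{Hoe20}]\label{def-coextensive}
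Call a pushout a \emph{projection-pushout} if both morphisms into its vertex are projections. An object $X$ is \emph{projection-coextensive} if any two projections of $X$ have a projection-pushout and if, whenever $u,p,u'$ in \eqref{eq-D} are projections, the bottom row is a product diagram precisely when both squares are projection-pushouts.
\end{definition}

\begin{definition}
An object $X$ has the (finite) \emph{strict refinement property} if any two (finite) product diagrams $(f_i:X\to A_i)_{i\in I}$ and $(g_j:X\to B_j)_{j\in J}$ admit morphisms $u_{ij}:A_i\to C_{ij}$ and $v_{ij}:B_j\to C_{ij}$ with $u_{ij}f_i=v_{ij}g_j$, such that each of the families $(u_{ij})_{j\in J}$ and $(v_{ij})_{i\in I}$ is a product diagram.
\end{definition}

\noindent
We say that $X$ has \emph{co-disjoint products} if its projections are epimorphisms and complementary projections of $X$ have the terminal object as their pushout. The proof is organized around the following condition on $X$.
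\begin{enumerate}
\item[(S)] For every projection $p$ of $X$ and all complementary projections $a,a'$ of $X$, there is a diagram \eqref{eq-D} whose squares are pushouts and whose bottom row is a product diagram.
\end{enumerate}
This is the dual, for a single object, of one of the axioms for a Boolean category \cite{Manes92}. Its use as a test for coextensivity occurs in \cite[Corollary~4.1]{Hoe20} and in \cite[Section~2.2]{HT25}.

\section{Strict refinement is a distributive law}

\begin{proposition}\label{prop-adjoint}
Let $L$ be a join-semilattice with top element $\top$. Suppose that for each $a\in L$ there is an $a'\in L$ such that $a\vee a'=\top$ and
\begin{equation}\label{eq-H}
p=(p\vee a)\wedge(p\vee a')\qquad\text{for all }p\in L.
\end{equation}
Then each map $a\vee-$ preserves all meets that exist in $L$.
\end{proposition}
\begin{proof}
If $a\leqslant p$ then $a'\vee p=\top$, and the converse follows from \eqref{eq-H}. Symmetrically, $a'\leqslant p$ if and only if $a\vee p=\top$. Hence, for all $x,a,p\in L$,
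\[
x\leqslant a\vee p\iff x'\vee a\vee p=\top\iff (x'\vee a)'\leqslant p.
\]
Thus $a\vee-$ is a right adjoint, and so it preserves meets.
\end{proof}

Now fix an object $X$ of a category $\C$. Let $Q(X)$ be the (possibly large) poset of classes $[f]$ of morphisms with domain $X$, where $[f]\leqslant[g]$ means that $g$ factors through $f$. Its bounds are $\bot=[1_X]$ and $\top=[X\to1]$. The classes of projections form a subposet $\Proj{X}$. We record three elementary facts.
\begin{enumerate}
\item[(Q1)] A tuple $(f_j)_j:X\to\prod_jY_j$ represents the meet $\bigwedge_j[f_j]$ in $Q(X)$.
\item[(Q2)] If $f$ and $uf$ are epimorphisms and $[f]=[uf]$, then $u$ is invertible.
\item[(Q3)] A square $c=ua=vp$, where $a,p,c$ are epimorphisms with domain $X$, is a pushout if and only if $[c]=[a]\vee[p]$ in $Q(X)$.
\end{enumerate}
The first follows from the universal property of a product. In the second, any $w$ with $f=wuf$ is inverse to $u$. In the third, both sides say that a morphism which factors through $a$ and through $p$ factors through $c$; the remaining requirements on a pushout follow by cancelling epimorphisms.

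\begin{proposition}\label{prop-boolean}
Let $X$ have co-disjoint products and satisfy \textup{(S)}. Then any two projections of $X$ have a projection-pushout, and $\Proj{X}$ is a Boolean lattice whose binary meets and joins are those of $Q(X)$.
\end{proposition}
\begin{proof}
Given projections $a$ and $p$, choose a complement $a'$ and take the diagram \eqref{eq-D} provided by (S). Then $v$ is a projection. Exchanging the roles of $a$ and $p$ shows that $u$ is one too, and likewise $u'$. So the left square is a projection-pushout, and $[a]\vee[p]=[ua]$ lies in $\Proj{X}$. As $(v,v')$ is invertible, (Q1) gives
\[
[p]=([p]\vee[a])\wedge([p]\vee[a']).
\]
Taking the meet with $[a]$, we find that $[a]\wedge[p]=[a]\wedge[u'a']=[(1_A\times u')(a,a')]$ also lies in $\Proj{X}$. Thus $\Proj{X}$ is a lattice. It is complemented, since $[a]\wedge[a']=\bot$ and $[a]\vee[a']=\top$, and it is distributive by Proposition~\ref{prop-adjoint}.
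\end{proof}

\begin{proposition}\label{prop-refinement}
Let $X$ have co-disjoint products, let any two projections of $X$ have a projection-pushout, and let $\Proj{X}$ be a Boolean lattice. Then $X$ has strict refinements for all admissible index sets, and $X$ is projection-coextensive.
\end{proposition}
\begin{proof}
Joins in $\Proj{X}$ are given by pushouts, and any Boolean lattice satisfies the hypothesis of Proposition~\ref{prop-adjoint}. Let $f$ be a projection of $X$ and let $(g_j)_{j\in J}$ be a product diagram for $X$, with $J$ admissible. Form the pushouts $u_jf=v_jg_j$. The morphism $(u_j)_j\,f=\big(\prod_jv_j\big)(g_j)_j$ is a projection, so that in $\Proj{X}$ we have
\[
[(u_j)_j\,f]=\bigwedge_j\big([f]\vee[g_j]\big)=[f]\vee\bigwedge_j[g_j]=[f]\vee\bot=[f].
\]
By (Q2), $(u_j)_j$ is invertible. In other words, pushing out a product diagram along a projection gives a product diagram. Given two product diagrams $(f_i)_i$ and $(g_j)_j$, the pushouts of the $f_i$ along the $g_j$ therefore form a strict refinement.

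This also proves one implication in Definition~\ref{def-coextensive}. For the other, suppose that $u,p,u'$ in \eqref{eq-D} are projections and that the bottom row is a product diagram. Then $[p]=[ua]\wedge[u'a']$, and since $[a]\vee[a']=\top$ we get
\[
[a]\vee[p]=([a]\vee[ua])\wedge([a]\vee[u'a'])=[ua]\wedge\top=[ua].
\]
By (Q3) the left square is a pushout, and $u,v$ are projections. The right square is symmetric.
\end{proof}

\noindent
These two propositions give Theorems~2.1 and 3.1 of \cite{Hoe20} together.

\begin{theorem}\label{thm-general}
For an object $X$ of a category $\C$, the following conditions are equivalent.
\begin{enumerate}[(a)]
\item $X$ is projection-coextensive.
\item $X$ has co-disjoint products and satisfies \textup{(S)}.
\item $X$ has co-disjoint products, any two projections of $X$ have a projection-pushout, and $\Proj{X}$ is a Boolean lattice.
\end{enumerate}
They imply the finite strict refinement property, and the strict refinement property if $\C$ has small products.
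\end{theorem}
\begin{proof}
Only $(a)\Rightarrow(b)$ remains. Condition (S) is immediate from Definition~\ref{def-coextensive}. For co-disjointness we follow \cite{CLW93,Hoe20} and apply that definition to
\begin{equation}\label{eq-degenerate}
\vcenter{\xymatrix{
A \ar[d] & X \ar[l]_{a} \ar[r]^{a'} \ar[d]^{a'} & A' \ar@{=}[d] \\
1 & A' \ar[l] \ar@{=}[r] & A'
}}
\end{equation}
Both squares are pushouts, and for the right one this says that $a'$ is an epimorphism.
\end{proof}

\section{Factor relations in regular categories}\label{sec-regular}

A \emph{regular} category \cite{BGO71} is a finitely complete category in which kernel pairs have coequalizers and regular epimorphisms are stable under pullback. We write $K(f)$ for the kernel relation of a morphism $f$, so that $K((f,g))=K(f)\cap K(g)$. The kernel relations on $X$ form the poset $\Ef{X}$ of \emph{effective} equivalence relations, with least element $\Delta_X$. We use the following standard facts (see \cite{BGO71,CKP93}).
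\begin{enumerate}
\item[(R1)] Every effective equivalence relation is $K(e)$ for a regular epimorphism $e$, and a morphism $h$ factors through such an $e$ if and only if $K(e)\leqslant K(h)$.
\item[(R2)] Regular epimorphisms are closed under composition and binary products. If $gf$ is a regular epimorphism, then so is $g$.
\item[(R3)] If equivalence relations $F$ and $G$ permute, that is, $F\circ G=G\circ F$, then $F\circ G$ is the least equivalence relation containing both.
\item[(R4)] For a regular epimorphism $q$ with kernel relation $F$, the inverse image map $q^{-1}$ on relations is injective and preserves intersections, and $q^{-1}(q(G))=F\circ G\circ F$.
\end{enumerate}

For the rest of this section, $\C$ is regular and $X$ has \emph{global support}, meaning that $X\to1$ is a regular epimorphism. Every projection $a$ of $X$ is then a regular epimorphism, being a pullback of $A'\to1$, which is one by (R2). The kernel relations of projections of $X$ are its \emph{factor relations}, and $K(a')$ is called a \emph{complement} of $K(a)$. Factor relations form a poset $F(X)$, and by (R1) the map $K:\Proj{X}\to F(X)$ is an order isomorphism.

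The next proposition identifies a pushout found in \cite[Proposition~4.2]{Hoe20} by computing its kernel relation. The element $y$ in the proof is a value of a decomposition function, as in \cite{CJT64}.

\begin{proposition}\label{prop-kernel}
Suppose that both rows of \eqref{eq-D} are product diagrams and that $u,p,u'$ are projections. Then $K(ua)=K(a)\circ K(p)$, and both squares are pushouts. In particular, $X$ has co-disjoint products.
\end{proposition}
\begin{proof}
If $h$ factors through $a$ and through $p$, then $K(a)\circ K(p)\leqslant K(h)$ by transitivity. This applies to $h=ua$. For the reverse inclusion, let $x,z:T\to X$ be the kernel pair of $ua$, and define $y:T\to X$ by $ay=ax$ and $a'y=a'z$. Both $vp=ua$ and $v'p=u'a'$ agree on $y$ and $z$, so $py=pz$. Hence $K(ua)=K(a)\circ K(p)$.

By (R1), every $h$ as above now factors through $ua$, so the left square is a pushout by (Q3). The right square is symmetric, and the last claim is the case of diagram \eqref{eq-degenerate}.
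\end{proof}

\begin{proposition}\label{prop-huntington}
Suppose that any two factor relations on $X$ have a join in $\Ef{X}$, and that
\begin{equation}\label{eq-E}
F=(F\vee G)\cap(F\vee G')
\end{equation}
for all $F,G\in F(X)$ and every complement $G'$ of $G$. Then $X$ satisfies \textup{(S)}.
\end{proposition}
\begin{proof}
Given $p,a,a'$ with kernel relations $F,G,G'$, choose regular epimorphisms $c,c'$ with kernel relations $F\vee G$ and $F\vee G'$. By (R1) and (Q3) they are the diagonals of a diagram \eqref{eq-D} whose squares are pushouts. The morphism
\[
(v,v')\,p=(c,c')=(u\times u')(a,a')
\]
is a regular epimorphism by (R2), and its kernel relation is $F=K(p)$ by \eqref{eq-E}. So $(v,v')$ is invertible, by (R1) and (Q2).
\end{proof}

\subsection{The characterization of strict refinement}

Write $\overline{E}$ for the least effective equivalence relation containing an equivalence relation $E$, when there is one. If $E$ has a coequalizer, then $\overline{E}$ is the kernel relation of that coequalizer.

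\begin{definition}[\cite{Hoe20}]
A regular category is \emph{pre-exact} if its equivalence relations have coequalizers and satisfy $\overline{E_1\cap E_2}=\overline{E_1}\cap\overline{E_2}$.
\end{definition}

\noindent
For permuting $F,G\in F(X)$ put $F\mathbin{\overline{\circ}}G=\overline{F\circ G}$. Whenever it is defined, this is the join of $F$ and $G$ in $\Ef{X}$, by (R3).

\begin{theorem}\label{thm-main}
Let $X$ be an object with global support in a regular category $\C$, and consider the following conditions.
\begin{enumerate}[(i)]
\item The strict refinement property holds for $X$.
\item The finite strict refinement property holds for $X$.
\item $X$ is projection-coextensive.
\item $F(X)$ is a Boolean sublattice of $\Ef{X}$.
\item The operations $\overline{\circ}$ and $\cap$ make $F(X)$ a Boolean lattice.
\item Any $F,G\in F(X)$ permute, and $q(G)\cap q(G')=\Delta_{X/F}$ for the quotient $q:X\to X/F$ and every complement $G'$ of $G$.
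\end{enumerate}
Then $(ii)$--$(v)$ are equivalent and imply $(vi)$. They are equivalent to $(i)$ if $\C$ has small products, and to $(vi)$ if $\C$ is pre-exact. In particular, all six conditions are equivalent in a complete pre-exact category.
\end{theorem}
\begin{proof}
Since $X$ has co-disjoint products, Theorem~\ref{thm-general} shows that (S) is equivalent to $(iii)$ and implies $(ii)$, as well as $(i)$ when $\C$ has small products. Clearly $(i)\Rightarrow(ii)$. Applying $q^{-1}$ and using (R4), we see that $(vi)$ holds exactly when factor relations permute and satisfy
\begin{equation}\label{eq-P}
F=(F\circ G)\cap(F\circ G').
\end{equation}

$(ii)\Rightarrow$ (S): A strict refinement of $(a,a')$ and $(p,p')$, where $p'$ is a complement of $p$, contains a diagram \eqref{eq-D} to which Proposition~\ref{prop-kernel} applies.

(S) $\Rightarrow(v),(vi)$: By Proposition~\ref{prop-boolean}, $\Proj{X}$ is a Boolean lattice with meets given by tuples and joins by pushouts. The isomorphism $K$ takes these meets to intersections and, by Proposition~\ref{prop-kernel}, these joins to composites. So $F(X)$ is a Boolean lattice under $\circ$ and $\cap$. In particular $F\circ G=G\circ F$ is already effective, which gives $(v)$, and \eqref{eq-P} follows from distributivity and $G\cap G'=\Delta_X$.

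$(v)\Rightarrow(iv)\Rightarrow$ (S): The first implication holds because $\overline{\circ}$ is the join in $\Ef{X}$. Given $(iv)$, distributivity yields \eqref{eq-E}, and Proposition~\ref{prop-huntington} applies.

$(vi)\Rightarrow$ (S) when $\C$ is pre-exact: Applying $E\mapsto\overline{E}$ to \eqref{eq-P} yields \eqref{eq-E}, and Proposition~\ref{prop-huntington} applies again.
\end{proof}

\begin{remark}
The equivalence of $(ii)$ and $(iii)$ contains Theorem~4.1 of \cite{Hoe20}. As in \cite{HT25}, the existence of pushouts of projections does not have to be assumed.
\end{remark}

\section{Concluding remarks}

Pre-exactness entered only in the last line of the proof, and it cannot be omitted there. Let $\mathcal V$ be the variety of lattices with an additional unary operation $s$, and let $\mathcal W$ be the subquasivariety defined by $s(x)=x\Rightarrow y=z$. Then $\mathcal W$ is a complete regular category, with limits and images formed as in $\mathcal V$. Let $Z$ be the chain of integers with $s(n)=n+1$, let $D$ be the two-element chain with $s$ the identity, and put $X=Z\times D\times Z$. The congruence lattice of $X$ is distributive, so \eqref{eq-E} holds in $\mathcal V$. Hence $X$ satisfies $(vi)$ in $\mathcal V$, and therefore in $\mathcal W$. The decompositions $(Z\times D)\times Z$ and $Z\times(D\times Z)$ both lie in $\mathcal W$. By Proposition~\ref{prop-kernel}, a strict refinement of them would have $D$ as one of its factors. Since $D$ is not in $\mathcal W$, condition $(ii)$ fails there.

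\end{document}
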